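\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\xd}{\,\mathrm{d}}

\begin{document}

\title[Excited states and ground states for nucleons]{A quasi-linear Schrödinger equation for nucleons: uniqueness of the radial excited states and of the normalized ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the radial solutions of a quasi-linear Schrödinger equation from nuclear physics. For every dimension $d\ge2$, every exponent, every admissible frequency and every $k\ge0$, there is exactly one radial solution with $k$ nodes, up to sign. It is non-degenerate among radial functions, and for $k\geq1$ the restriction to radial functions cannot be removed. We also determine which positive solutions minimize the energy at fixed mass, and prove that minimizers are unique.
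\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{QLS}\tag{QLS}
-\nabla\cdot\Big(\frac{\nabla\varphi}{1-|\varphi|^{2\alpha}}\Big)
+\alpha|\varphi|^{2\alpha-2}\frac{|\nabla\varphi|^2}{(1-|\varphi|^{2\alpha})^2}\varphi
-|\varphi|^{2\alpha}\varphi+\omega\varphi=0\quad\text{in }\R^d,
\end{equation}
with $d\ge2$ and $\alpha,\omega>0$. Its solutions are the profiles of the solitary waves $e^{i\omega t}\varphi(x)$ of a model for a nucleon, obtained formally as a non-relativistic limit of relativistic mean-field theory \cite{ER1,LR1}. By a solution we mean a real function $\varphi\in H^1(\R^d)\cap C^1(\R^d)$ with $|\varphi|<1$ which satisfies \eqref{QLS} where $\varphi\ne0$. We will see that radial solutions then satisfy it on all of $\R^d$ in the sense of distributions.

The corresponding energy is
\[
\mathcal E(\varphi)=\frac12\int_{\R^d}\frac{|\nabla\varphi|^2}{(1-|\varphi|^{2\alpha})_+}-\frac1{2(\alpha+1)}\int_{\R^d}|\varphi|^{2\alpha+2},
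\]
with the convention $0/0=0$. Let $X$ be the set of real $\varphi\in H^1(\R^d)$ for which the first integral is finite. Such functions satisfy $|\varphi|\le1$, see \cite{ER2}. A (normalized) ground state of mass $\mu>0$ is a minimizer for
\[
I(\mu)=\inf\big\{\mathcal E(\varphi):\ \varphi\in X,\ \|\varphi\|_{L^2}^2=\mu\big\}.
\]

For $\alpha=1$ and $d=3$, Esteban and Rota Nodari \cite{ER1,ER2} constructed positive solutions and ground states, and Le Treust and Rota Nodari \cite{LTR} constructed radial solutions with any number of nodes. Uniqueness of the positive solution for $\alpha=1$ is due to Lewin and Rota Nodari \cite{LR1}. Bahhi, Lampart and Rota Nodari \cite[Theorem 1.1]{BLR} recently treated all $d\ge2$ and $\alpha>0$. They proved that a positive solution exists if and only if
\[
\omega<\omega^*:=\frac1{1+\alpha},
\]
and that it is non-degenerate and, up to translations, unique and radial.

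Our main result extends their theorem to all radial solutions. As in \cite{BLR} we write $\varphi=\Lambda(u)$, where $\Lambda^{-1}(x)=\int_0^x(1-|y|^{2\alpha})^{-1/2}\xd y$. The equation becomes $-\Delta u=f_\omega(u)$, with $f_\omega$ given in \eqref{f}. The Hessian of the action in real directions is then represented by $L=-\Delta-f_\omega'(u)$.

\begin{thrm}[Classification of the radial solutions]\label{T1}
Let $d\ge2$, $\alpha>0$ and $\omega>0$.
\begin{itemize}
\item If $\omega\ge\omega^*$, the only radial solution of \eqref{QLS} is $0$.
\item If $\omega<\omega^*$, then for each integer $k\ge0$ there is exactly one radial solution $\varphi_{k,\omega}=\Lambda(u_{k,\omega})$ that is positive at the origin and has exactly $k$ zeros as a function of $|x|$. Every non-trivial radial solution is one of the $\pm\varphi_{k,\omega}$. Moreover:
\begin{itemize}
\item $\varphi_{k,\omega}$ decays exponentially, and $\varphi_{k,\omega}(0)$ increases strictly with $k$;
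\item on $L^2_{\rm rad}(\R^d)$, the operator $L$ has trivial kernel and exactly $k+1$ negative eigenvalues;
\item the map $\omega\mapsto u_{k,\omega}$ belongs to $C^1((0,\omega^*),H^2_{\rm rad}(\R^d))$.
\end{itemize}
\end{itemize}
\end{thrm}

Nodal solutions can be constructed by known methods \cite{MTW,Gr}, so the new content is uniqueness and non-degeneracy for $k\ge1$. This is an instance of a conjecture of Berestycki and Lions \cite{BL}, on which the following is known. Cortázar, García-Huidobro and Yarur \cite{CGY} proved uniqueness for $2\le d\le4$ when the primitive $F$ of $f$ satisfies $(F/f)'\ge\frac{d-2}2$ where $F>0$. For $f_\omega$ this condition holds if $d=2$, but it fails for small $\omega$ whenever $d\ge3$. Tang \cite{Tang} settled the case $f(u)=|u|^{p-1}u-u$, $d\ge3$. See \cite{Bad,ChW,GJL} for later work on manifolds and on sums of powers. Tang's proof uses the inequalities $uf'(u)>f(u)$ and $uf(u)>2F(u)$ for $u>0$, and both fail when $f$ has a second positive zero, as $f_\omega$ does. For the simplest such non-linearity, Chen and Wang \cite{CW} obtained uniqueness for all $k$ when $d=2$, and in part of the parameter range when $d=3,4$.

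We deduce Theorem \ref{T1} from a general result, Theorem \ref{Tgen}, which holds in every dimension. The induction over the critical points of $u$, and the functions $Q$, $N$, $D$ and $B_b$ used below, come from \cite{Tang}. The new idea is to let the parameter $b$ follow the energy of the solution. This gives a quantity that is monotone pointwise, see \eqref{key}.

For $k=0$, the kernel of $L$ in $L^2(\R^d)$ comes from translations only \cite{BLR}. This property does not extend to excited states.

\begin{thrm}\label{T2}
Let $d\ge2$, $\alpha>0$ and $k\ge1$. There are frequencies $\omega$ arbitrarily close to $\omega^*$ for which the kernel of $L$ in $L^2(\R^d)$ is strictly larger than $\operatorname{span}\{\partial_{x_1}u_{k,\omega},\dots,\partial_{x_d}u_{k,\omega}\}$.
\end{thrm}

Our last result gives uniqueness at fixed mass instead of fixed frequency. Put
\[
\varphi_\omega=\varphi_{0,\omega},\qquad M(\omega)=\|\varphi_\omega\|^2_{L^2},\qquad S(\omega)=\mathcal E(\varphi_\omega)+\frac\omega2M(\omega).
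\]

\begin{thrm}[Normalized ground states]\label{T3}
Let $d\ge2$ and $\alpha>0$. The function $\theta=\omega S'/S$ has positive derivative on $(0,\omega^*)$. There is $\omega_0\in[0,\omega^*)$, with $\omega_0=0$ if and only if $\alpha\le2/d$, such that the following holds for $\Omega=\{\omega\in(0,\omega^*):\omega\ge\omega_0\}$.
\begin{itemize}
\item $M'>0$ on $\Omega$, and $M(\omega)\to\infty$ as $\omega\to\omega^*$.
\item $\varphi_\omega$ is a ground state if and only if $\mathcal E(\varphi_\omega)\le0$, if and only if $\omega\in\Omega$.
\item $I(\mu)$ is attained if and only if $\mu\in M(\Omega)$. The minimizer is then unique up to sign and translations.
\end{itemize}
\end{thrm}

By \cite[Theorem 1.3]{BLR}, $M(\Omega)=(0,\infty)$ for $\alpha<2/d$ and $M(\Omega)=(\|\psi_0\|_{L^2}^2,\infty)$ for $\alpha=2/d$, where $\psi_0$ is the positive radial solution of $-\Delta\psi+\psi=\psi^{2\alpha+1}$.

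Theorem \ref{T3} proves, for all $d\geq2$, the assertions on minimizers in the conjecture that Bahhi, Lampart, Klein and Rota Nodari \cite{BLKR} made for $d\le6$. It also corrects one point. For $\alpha>2/d$ we have $M'(\omega_0)>0$, so the threshold for minimality is not located at a cusp of the mass--energy curve. We do not determine the sign of $M'$ on the whole of $(0,\omega_0)$, and we do not address the dynamical part of that conjecture. The analogous questions for double-power equations were raised in \cite{KOPV,LR2} and are studied in the preprints \cite{ZWZ,SZ,Luo}.

Section \ref{S2} contains the proof of Theorem \ref{T1}. Theorem \ref{T2} is proved in Section \ref{S3} and Theorem \ref{T3} in Section \ref{S4}.

\section{Existence, uniqueness and radial non-degeneracy of the nodal solutions}\label{S2}

\subsection{Change of variable}\label{cv}
Let $t^*=\int_0^1(1-y^{2\alpha})^{-1/2}\xd y$. The function $\Lambda:[-t^*,t^*]\to[-1,1]$ is odd, and $\Lambda'=(1-|\Lambda|^{2\alpha})^{1/2}$. Set
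\[
s=|\Lambda|^{2\alpha},\qquad g=\Lambda\Lambda',\qquad h=\Lambda/\Lambda',\qquad \gamma=s/(1-s).
\]
On $(0,t^*)$ we have
\begin{equation}\label{sgh}
g=(1-s)h,\qquad s'=2\alpha s/h,\qquad g'=1-(1+\alpha)s,\qquad h'=1+\alpha\gamma.
\end{equation}
Thus $\Lambda$ and $g$ are concave there and $h$ is convex. It follows that $\Lambda/t$, $g/t$ and $t/h$ are positive and decreasing. Where $\varphi=\Lambda(u)$ does not vanish, \eqref{QLS} is equivalent to $-\Delta u=f_\omega(u)$, with
\begin{equation}\label{f}
f_\omega=g\,(s-\omega)\in C^1([-t^*,t^*]),\qquad F_\omega(t)=\int_0^tf_\omega=\tfrac12\Lambda^2(\omega^*s-\omega).
\end{equation}

Let $\varphi\ne0$ be a radial solution. Starting from a point where $u\neq0$, uniqueness for the Cauchy problem shows that $u$ and $u'$ never vanish together. Hence the semi-linear equation holds everywhere. Also $u\to0$ at infinity, as $\varphi$ is radial and in $H^1$. Conversely, a non-trivial radial solution $u$ with $|u|<t^*$ that tends to $0$ has simple zeros and decays exponentially (Lemma \ref{basic}). Then $\varphi=\Lambda(u)\in H^1\cap C^1$, the function $|\varphi|^{2\alpha-1}$ is locally integrable, and \eqref{QLS} holds in the sense of distributions.

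\subsection{Properties of the non-linearity}
Until Section \ref{proofT1}, $f\in C^1((-t^*,t^*))$ is any odd function, with $0<t^*\le\infty$ and $F(t)=\int_0^tf$, that satisfies the following conditions for some $0<t_0<t_1<t^*$.
\begin{itemize}
\item[(H1)] $f'(0)<0$, $f<0$ on $(0,t_0)$, $f>0$ on $(t_0,t^*)$, and $F(t_1)=0$.
\item[(H2)] $K(t)=tf'(t)/f(t)$ is non-increasing on $(t_0,t^*)$.
\item[(H3)] $tf\ge\nu F$ on $(0,t_0)$, where $\nu=\max\{2,\inf_{(t_1,t^*)}tf/F\}$.
\end{itemize}
Condition (H2) is the one used by Serrin and Tang \cite{ST} for positive solutions.

\begin{prop}\label{model}
For $0<\omega<\omega^*$, the function $f_\omega$ satisfies {\rm(H1)--(H3)}, and $tf_\omega\ge2F_\omega$ on $(0,t_1)$.
\end{prop}

\begin{proof}
(H1) holds with $s(t_0)=\omega$ and $s(t_1)=\omega/\omega^*$. By \eqref{sgh},
\[
K=\frac th\Big(1+\frac{2\alpha s}{s-\omega}\Big)-\alpha s\,\frac tg,
\]
which is decreasing on $(t_0,t^*)$. On $(0,t_1)$, the function $-2F_\omega/t^2=(\Lambda/t)^2(\omega-\omega^*s)$ is a product of positive decreasing functions. Hence $tf_\omega\ge2F_\omega\ge\nu F_\omega$ there.
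\end{proof}

For $b\in(t_1,t^*)$ we define
\begin{gather*}
\lambda(b)=\max\Big\{0,\frac{bf(b)}{2F(b)}-1\Big\},\qquad A(b)=2\lambda(b)+1-K(b),\\
H_b(t)=2(\lambda(b)+1)\big(F(b)-F(t)\big)-bf(b)+tf(t).
\end{gather*}
Note that
\begin{equation}\label{Hpos}
H_b(t)=tf(t)-2(\lambda(b)+1)F(t)\qquad\text{if }\lambda(b)>0.
\end{equation}

\begin{lem}\label{conv}
The function $tf/F$ is decreasing on $(t_1,t^*)$, so that $\lambda$ is non-increasing. Moreover, $A(b)>0$ and
\[
0\le H_b(t)\le A(b)\big(F(b)-F(t)\big)\qquad\text{for }|t|\le b.
\]
\end{lem}

\begin{proof}
For $t\in[t_0,t^*)$ write $tf(t)=\phi(F(t))$. Then $\phi'(F(t))=K(t)+1$, so $\phi$ is concave. Also $\phi\ge0$ and $\phi(0)>0$. Hence $\phi'(y)<\phi(y)/y$ for $y>0$. This gives the first assertion, and $A(b)=2(\lambda(b)+1)-\phi'(F(b))>0$.

By symmetry we may take $t\in[0,b]$. We have $tf(t)\le\phi(F(t))$, because $tf(t)\le0$ when $t\le t_0$. By concavity,
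\[
tf(t)\le bf(b)+(K(b)+1)(F(t)-F(b)),
\]
which is the upper bound. For $t\le t_0$, the lower bound follows from $2(\lambda(b)+1)F(b)\ge bf(b)$ and $tf(t)\ge\nu F(t)\ge2(\lambda(b)+1)F(t)$. On $[t_0,b]$, $H_b$ is a concave function of $F(t)$ that is non-negative at both ends.
\end{proof}

\subsection{Properties of the solutions to the semi-linear problem}
For $a\in(0,t^*)$, let $u=u_a$ solve
\begin{equation}\label{ODE}
u''+\frac{d-1}ru'+f(u)=0,\qquad u(0)=a,\quad u'(0)=0.
\end{equation}
The energy $E=\frac12u'^2+F(u)$ satisfies $E'=-(d-1)u'^2/r$, and is strictly decreasing unless $a=t_0$. So $u$ is global, $|u|\le\max\{a,t_1\}$, and $u'$ is bounded locally uniformly in $a$. Let $Z(a)\le\infty$ be the number of zeros of $u_a$. These are simple, so $Z$ is lower semi-continuous. We call $u_a$ a \emph{bound state} if it tends to $0$ at infinity.

\begin{thrm}\label{Tgen}
Let $d\ge2$ and assume {\rm(H1)--(H3)}. For each $k\ge0$ there is at most one $a\in(0,t^*)$ such that $u_a$ is a bound state with $k$ zeros. For this $a$, the operator $-\Delta-f'(u_a)$ on $L^2_{\rm rad}(\R^d)$ has trivial kernel and exactly $k+1$ negative eigenvalues.
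\end{thrm}

\begin{rmrk}
The theorem applies to $f(t)=-t+|t|^{p-1}t-\kappa|t|^{q-1}t$ for all distinct $p,q>1$ and all $\kappa\ge0$ such that $F$ takes positive values. Here $t^*$ is the second positive zero of $f$, or $\infty$ if there is none. Indeed, $f/t^p$ is concave in $\log t$, which gives (H2). If $q>p$, then $f/t$ increases on $(0,t_0)$, and if $q<p$, then $tf\ge(p+1)F$ everywhere. In both cases (H3) holds. This covers the cubic-quintic equation and the equation of \cite{CW} in all dimensions, and proves the conjecture stated for double powers in \cite[Section 1]{Tang}.
\end{rmrk}

We begin with some standard facts.

\begin{lem}\label{basic}\leavevmode
\begin{enumerate}
\item If $E$ takes a negative value, then $u_a$ is not a bound state, and $Z$ is finite and constant near $a$.
\item If $E\ge0$ everywhere and $Z(a)<\infty$, then $u_a$ is a bound state.
\item If $u_a$ is a bound state, then $E>0$, $k=Z(a)$ is finite, and $u,u',u''$ decay exponentially. There are $k+1$ critical points $0=c_0<\dots<c_k$. They alternate with the zeros, and $|u(c_i)|>t_1$.
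\end{enumerate}
\end{lem}

\begin{proof}
We have $E>0$ at every zero of $u$, and $\lim E\ge0$ for a bound state. With continuous dependence on $a$, this gives (1). A critical point at which $E>0$ satisfies $|u|>t_1$, and is therefore a non-degenerate local maximum of $|u|$. In case (2), $u$ is thus eventually monotone. Its limit $l$ satisfies $f(l)=0$ and $F(l)\ge0$, so $l=0$. The same remark on critical points gives the structure in (3). The decay follows by comparison, since $f(u)/u\to f'(0)<0$.
\end{proof}

Fix a bound state $u=u_a$ with $k$ zeros and put $c_{k+1}=\infty$. The Pohozaev function $P=2r^dE+(d-2)r^{d-1}uu'$ satisfies
\begin{equation}\label{P}
P'=r^{d-1}\big(2dF(u)-(d-2)uf(u)\big).
\end{equation}

\begin{lem}\label{poh}
Let $r_i$ be the first point after $c_i$ at which $|u|=t_1$. Then $P\ge0$ on $[c_i,r_i]$.
\end{lem}

\begin{proof}
We may assume $u(c_i)>0$. From $r_i$ to the next zero of $u$, or to infinity if $i=k$, we have $\sqrt{2E}\le|u'|$. Therefore
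\[
\big(r\sqrt{2E}-(d-2)u\big)'=\sqrt{2E}-\frac{(d-1)u'^2}{\sqrt{2E}}+(d-2)|u'|\le0
\]
on that interval. Since $u$ tends to $0$ at its right end, $r|u'|\ge(d-2)u$ at $r_i$. This means $P(r_i)\ge0$. Clearly $P(c_i)\ge0$. By \eqref{P} and Lemma \ref{conv}, $P'$ can change sign on $(c_i,r_i)$ only once, from positive to negative.
\end{proof}

\subsection{The linearized equation}
Let $v=\partial_au_a$, so that $Lv=0$, $v(0)=1$ and $v'(0)=0$, where $L=-\Delta-f'(u)$. Define
\[
\eta=u'v'-u''v,\qquad Q=r^d\eta-r^{d-1}u'v,\qquad N=r^{d-1}(uv'-u'v),
\]
and, away from the points $c_i$,
\[
\xi=-v/u',\qquad Y=r^{d-1}\xi,\qquad D=Q+2F(u)Y,\qquad B_b=\lambda(b)Q+N-H_b(u)Y.
\]
By \eqref{ODE},
\begin{equation}\label{alg}
\begin{gathered}
Q=r^d\eta+u'^2Y,\qquad D=r^d\eta+2EY,\\
N=r^{d-1}\eta\,\frac u{u'}+\Big(u'^2+uf(u)+\frac{d-1}ruu'\Big)Y.
\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{Q0}
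N=\big(r^{-d}P+uf(u)-2F(u)\big)Y\qquad\text{wherever }Q=0\text{ and }u'\ne0.
\end{equation}
The functions $r^{d-1}\eta$, $Q$ and $N$ are the Wronskians of $v$ with $u'$, $ru'$ and $u$. Since $Lu'=-(d-1)u'/r^2$, $L(ru')=2f(u)$ and $Lu=f(u)-uf'(u)$, we obtain
\begin{gather}
\xi'=-\eta/u'^2,\qquad (r^{d-1}\eta)'=(d-1)r^{d-3}u'^2\xi,\label{d1}\\
Q'=2r^{d-1}f(u)v,\qquad N'=r^{d-1}\big(f(u)-uf'(u)\big)v,\label{d2}\\
D'=2F(u)Y',\qquad B_b'=-H_b(u)Y'.\label{d3}
\end{gather}

\begin{prop}\label{osc}
The function $v$ has exactly $k+1$ zeros, one in each interval $(c_i,c_{i+1})$. For large $r$ we have $uv<0$ and $uv'<0$.
\end{prop}

\begin{proof}
We show by induction on $i\le k$ that
\begin{equation}\label{ind}
\eta(c_i)>0\qquad\text{and}\qquad\lambda(|u(c_i)|)\,Q(c_i)+N(c_i)\ge0.
\end{equation}
For $i\ge1$ the first inequality implies $v(c_i)\ne0$. At $c_0=0$ we have $\eta=f(a)/d$ and $Q=N=0$, so \eqref{ind} holds. Assume it for some $i$. The functions defined above are invariant under $(u,v)\mapsto(-u,-v)$, so we may suppose that $u(c_i)>0$. Then $u'<0$ on $(c_i,c_{i+1})$, and $v(c_i)>0$.

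\smallskip\noindent\emph{Step 1: $v$ vanishes.}
As long as $\xi>0$, the function $r^{d-1}\eta$ increases by \eqref{d1}. If $\xi$ remained positive up to $c_{i+1}$, we would have $\xi'\le-\varepsilon/(r^{d-1}u'^2)$ near $c_{i+1}$ for some $\varepsilon>0$. The right side is not integrable there, whether $c_{i+1}$ is finite or not, which is a contradiction. So $\xi$ has a first zero $\tau\in(c_i,c_{i+1})$, and $\eta>0$ on $[c_i,\tau]$.

\smallskip\noindent\emph{Step 2: from $c_i$ to $\tau$.}
Define $b(r)\in(t_1,t^*)$ by $F(b(r))=E(r)$. Then $b$ decreases, $|u|\le b$ and $b(c_i)=u(c_i)$. Moreover,
\[
2(F(b)-F(u))=u'^2,\qquad f(b)b'=-(d-1)u'^2/r.
\]
By Lemma \ref{conv}, $H=H_{b(r)}(u(r))$ satisfies $0\le H\le\frac12A(b)u'^2$. The function $B(r)=B_{b(r)}(r)$ is locally Lipschitz on $(c_i,\tau]$. As $r\downarrow c_i$ we have $HY\to0$, so $B$ has a non-negative limit by \eqref{ind}. At $b=b(r)$, the definition of $B_b$ and \eqref{alg} give
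\[
\partial_bB_b=\lambda'(b)\big(Q-u'^2Y\big)-A(b)f(b)Y=\lambda'(b)r^d\eta-A(b)f(b)Y.
\]
We combine this with \eqref{d3} and $Y'=(d-1)Y/r-r^{d-1}\eta/u'^2$. Almost everywhere,
\begin{equation}\label{key}
B'=\Big(r(\lambda\circ b)'+\frac H{u'^2}\Big)r^{d-1}\eta+\frac{d-1}r\big(A(b)u'^2-H\big)Y.
\end{equation}
On $(c_i,\tau)$ the first term is non-negative and the second is positive. With $\beta=b(\tau)$ we conclude that
\begin{equation}\label{Btau}
B_\beta(\tau)=\lambda(\beta)Q(\tau)+N(\tau)>0.
\end{equation}
If $u(\tau)>0$, then $N(\tau)<0$ by \eqref{alg}, and hence $\lambda(\beta)>0$.

\smallskip\noindent\emph{Step 3: $\eta$ stays positive.}
Let $\rho\le c_{i+1}$ be maximal such that $\eta>0$ on $[\tau,\rho)$. On $(\tau,\rho)$ the functions $\xi'$, $\xi$, $v$ and $Y'$ are negative. In particular $B_\beta$ is non-decreasing there, by \eqref{d3} and Lemma \ref{conv}. We claim that, for $\tau\le r\le\rho$ and $r<c_{i+1}$,
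\begin{equation}\label{QD}
Q>0\ \text{ where }|u|\ge t_1,\qquad D>0\ \text{ where }|u|\le t_1.
\end{equation}
We have $Q(\tau)=D(\tau)>0$, and $Q=D$ where $|u|=t_1$. As $u$ is decreasing, it suffices to check that positivity is preserved in each of three regions.
\begin{itemize}
\item Suppose that $Q(\sigma)=0$ with $\sigma>\tau$ and $u(\sigma)\ge t_1$. Then $u(\tau)>0$, so $\lambda(\beta)>0$. By \eqref{Hpos}, \eqref{Q0} and Lemma \ref{poh},
\[
B_\beta=\big(r^{-d}P+2\lambda(\beta)F(u)\big)Y\le0\quad\text{at }\sigma.
\]
This contradicts $B_\beta(\sigma)\ge B_\beta(\tau)>0$.
\item Where $|u|\le t_1$, we have $D'=2F(u)Y'\ge0$.
\item Where $u\le-t_1$, we have $Q'=2r^{d-1}f(u)v\ge0$.
\end{itemize}
This proves \eqref{QD}. If $\rho<c_{i+1}$, then $\eta(\rho)=0$ and $Y(\rho)<0$, so $Q(\rho)$ and $D(\rho)$ are both negative by \eqref{alg}. Hence $\rho=c_{i+1}$, and $\tau$ is the only zero of $v$ in $(c_i,c_{i+1})$.

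\smallskip\noindent\emph{Step 4: the next critical point.}
Let $i<k$. The third case above gives $Q(c_{i+1})>0$, that is, $\eta(c_{i+1})>0$. Put $\hat b=|u(c_{i+1})|\in(t_1,\beta)$ and $\hat r=\max\{\tau,r_i\}$. Then
\[
B_{\hat b}(\hat r)-B_\beta(\hat r)=\big(\lambda(\hat b)-\lambda(\beta)\big)Q(\hat r)\ge0.
\]
Indeed, if $\hat r=\tau$, then $Y(\hat r)=0$. Otherwise $\lambda(\hat b)\ge\lambda(\beta)>0$, and $H_{\hat b}(t_1)=H_\beta(t_1)$ by \eqref{Hpos}. Thus $B_{\hat b}(\hat r)>0$. On $[\hat r,c_{i+1})$ we have $|u|\le\hat b$, so $B_{\hat b}$ is non-decreasing. As $r\uparrow c_{i+1}$ we have $H_{\hat b}(u)=O((c_{i+1}-r)^2)$ and $Y=O((c_{i+1}-r)^{-1})$. Passing to the limit gives \eqref{ind} for $i+1$.

\smallskip\noindent\emph{Step 5: the tail.}
Let $i=k$. By Step 3, $D$ is positive and non-decreasing for large $r$. So $r^d\eta\ge D$ stays bounded away from $0$. For large $r$ we also have $v<0$ and $(r^{d-1}v')'=-r^{d-1}f'(u)v<0$. If $v'$ remained non-negative, then $v$ and $v'$ would be bounded and $r^d\eta$ would tend to $0$. Hence $v'<0$ for large $r$.
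\end{proof}

We now count zeros by the usual shooting argument, compare \cite{MTW,Tang}. The weighted energy in the next proof goes back to \cite{PS}.

\begin{lem}\label{jump}
Let $u_{a_*}$ be a bound state with $k$ zeros. For $a$ close to $a_*$, we have $Z(a)=k$ if $a<a_*$ and $Z(a)=k+1$ if $a>a_*$.
\end{lem}

\begin{proof}
Multiply all solutions by $(-1)^k$, so that $u_{a_*}>0$ near infinity. Choose $\delta<t_0$ with $f'<0$ on $[0,\delta]$, and a bound $C$ for $|u_a'|$ valid for $a$ near $a_*$. Take $R>c_k+1$ so large that $v(R)<0$, $v'(R)<0$ and, for $a=a_*$,
\[
0<u_a(R)<\delta,\qquad u_a'(R)<0,\qquad R^{2d-2}E(R)<\frac2C\int_{t_0}^{t_1}|F|.
\]
For $a$ near $a_*$ these inequalities persist, and $u_a$ has $k$ zeros in $(0,R)$. Also $y=u_a-u_{a_*}$ and $y'$ have the sign of $a-a_*$ at $R$. As long as $u_a\in[0,\delta]$, we have $(r^{d-1}y')'=r^{d-1}Vy$ with $V>0$, so $y$ and $y'$ keep that sign.

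Let $a<a_*$, and suppose that $u_a$ has a first zero after $R$. Then $E>0$ up to this zero, so $u_a$ decreases from $R$ to it and stays in $[0,\delta]$. This contradicts $y>0$.

Let $a>a_*$. Then $u_a\le u_{a_*}+y(R)$ as long as $u_a>0$, so $u_a$ vanishes after $R$. If it vanished twice, there would be a first $\rho>R$ with $|u_a(\rho)|=t_1$. Since $(r^{2d-2}E)'=(2d-2)r^{2d-3}F(u_a)$, we would get
\[
0\le\rho^{2d-2}E(\rho)\le R^{2d-2}E(R)-2\int_R^\rho|F(u_a)|\xd r<0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tgen}]
The set $\{Z\le k\}$ is closed in $(0,t^*)$ and contains $(0,t_1)$. By Lemmas \ref{basic} and \ref{jump}, it contains a left neighborhood of each of its points. It is therefore an interval with endpoints $0$ and some $a_k\le t^*$. By Lemma \ref{jump}, a bound state with $k$ zeros must have $a=a_k$.

A radial element of $\ker L$ is a multiple of $v$, and $v\notin L^2$ by Proposition \ref{osc}. By Sturm's oscillation theorem, the number of negative radial eigenvalues of $L$ is the number $k+1$ of zeros of $v$.
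\end{proof}

\subsection{Proof of Theorem \ref{T1}}\label{proofT1}
From now on $f=f_\omega$ and $F=F_\omega$. By Section \ref{cv}, the non-trivial radial solutions of \eqref{QLS} are the functions $\pm\Lambda(u_a)$, where $u_a$ is a bound state. A bound state has $F(a)=E(0)>0$, which is impossible if $\omega\ge\omega^*$. For $\omega<\omega^*$, uniqueness and the spectral assertion follow from Proposition \ref{model} and Theorem \ref{Tgen}.

For existence, we first show that $a_k<t^*$. Otherwise $Z\le k$ on $(0,t^*)$, so $\lim E\le0$ for every $a$ by Lemma \ref{basic}. For $a$ close to $t^*$ there is then a point $\rho_a$ with $E(\rho_a)=F(t^*)/2$. Since $f(t^*)=0$, we have $u_a\to t^*$ locally uniformly as $a\to t^*$, and thus $\rho_a\to\infty$. Along a sequence, $u_a(\rho_a+\cdot)$ converges in $C^1_{\rm loc}(\R)$ to a solution of $U''+f(U)=0$ with energy $F(t^*)/2\in(0,F(t^*))$. Such a solution is periodic and changes sign, which contradicts $Z\le k$.

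Hence $Z(a_k)\le k$, while $Z>k$ to the right of $a_k$. By Lemma \ref{basic}, $u_{a_k}$ is a bound state, and by Lemma \ref{jump} it has $k$ zeros. In particular $a_k<a_{k+1}$.

Finally, let $p>d$. The map $(\omega,u)\mapsto-\Delta u-f_\omega(u)$ is $C^1$, with values in $L^2_{\rm rad}\cap L^p$, on the open set of $u\in H^2_{\rm rad}\cap W^{2,p}$ with $\|u\|_\infty<t^*$. Its derivative $L$ at $u_{k,\omega}$ is an injective compact perturbation of the isomorphism $-\Delta+\omega$, hence is invertible. The implicit function theorem gives a local $C^1$ branch of solutions. These are close to $u_{k,\omega}$ in $W^{1,\infty}$, and by Lemma \ref{basic}(3) they have no zeros in the tail. So they have $k$ zeros, and uniqueness identifies the branch with $\omega\mapsto u_{k,\omega}$.\qed

\section{On the limit $\omega\to\omega^*$, proof of Theorem \ref{T2}}\label{S3}

Let $k\ge1$, $\omega\ge\omega^*/2$ and $u=u_{k,\omega}$. Constants in this section depend only on $d$ and $\alpha$. On spherical harmonics of degree $\ell$, the operator $L$ has the quadratic form
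\[
\mathfrak q_\ell(\psi)=\int_0^\infty\Big(\psi'^2+\frac{\ell(\ell+d-2)}{r^2}\psi^2-f'(u)\psi^2\Big)r^{d-1}\xd r.
\]
Let $e_\ell(\omega)$ be the bottom of its spectrum.

\begin{lem}\label{neg}
For each $\ell\ge2$, we have $e_\ell(\omega)<0$ when $\omega$ is close to $\omega^*$.
\end{lem}

\begin{proof}
Let $c=c_1$ and $\kappa=-f(u(c))>0$. As $\omega\to\omega^*$ we have $u(0)>t_1\to t^*$. So $u\to t^*$ locally uniformly, and $c\to\infty$.

For $t\in(t_1,t^*)$ we have $s>\omega/\omega^*\ge1/2$, and thus $s-\omega\ge(1-\omega^*)/2$. By \eqref{f},
\[
F(t^*)-F(t)\le1-\Lambda(t)\le C(1-s(t))\le C'f(t)^2.
\]
Taking $t=|u(c)|$ gives
\begin{equation}\label{loss}
(d-1)\int_0^c\frac{u'^2}r\xd r=F(u(0))-F(u(c))\le C'\kappa^2.
\end{equation}
Let $\psi_1=-u'\mathbf 1_{(0,c)}$ and $\chi=(1-|r-c|)_+$. Integration by parts gives $\mathfrak q_1(\psi_1)=0$ and $\mathfrak q_1(\psi_1,\chi)=-\kappa c^{d-1}$. For $c\geq 2$ we also have $\mathfrak q_1(\chi)\le C_1c^{d-1}$. Hence $\psi=\psi_1+\kappa\chi/C_1$ satisfies $\mathfrak q_1(\psi)\le-\kappa^2c^{d-1}/C_1$. By \eqref{loss}, $\int\psi^2r^{d-3}\xd r\le C\kappa^2c^{d-2}$. Therefore
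\[
\mathfrak q_\ell(\psi)\le\kappa^2c^{d-2}\big(C\ell(\ell+d-2)-c/C_1\big),
\]
which is negative for large $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $\omega_1\in(\omega^*/2,\omega^*)$. Since $f'(u)$ is bounded and tends to $-\omega_1$ at infinity, $e_\ell(\omega_1)>0$ for some large $\ell$. The function $e_\ell$ is continuous, because $\omega\mapsto f_\omega'(u_{k,\omega})$ is continuous in $L^\infty$. By Lemma \ref{neg}, it vanishes at some $\omega\in(\omega_1,\omega^*)$. The essential spectrum of $L$ is $[\omega,\infty)$, so $0$ is an eigenvalue in degree $\ell\ge2$. The functions $\partial_{x_j}u$ have degree one.
\end{proof}

\section{On the normalized ground states, proof of Theorem \ref{T3}}\label{S4}

In this section $u=u_{0,\omega}$, and $\tau$ is the unique zero of $v$. By Section \ref{proofT1}, $w=\partial_\omega u$ belongs to $H^2\cap W^{1,\infty}$ and satisfies $Lw=-g(u)$. We first study $v$, then use it to obtain a monotonicity property of $w$, and finally deduce the theorem.

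\subsection{Two positive quantities}

\begin{lem}\label{Psi}
The function $\Psi=(tf'-f)/(sg)$ is decreasing on $(0,t^*)$.
\end{lem}

\begin{proof}
Let $\varrho=(g-tg')/(sg)>0$. By \eqref{sgh},
\[
\Psi=2\alpha\frac th+(1-s)\varrho-(1-\omega)\varrho=3\alpha\frac th+\frac{h-t}{\gamma h}-(1-\omega)\varrho.
\]
The functions $\gamma h$, $h-t$, $sg$ and $g-tg'$ vanish at $0$, and the second and the fourth have positive derivatives. Moreover,
\[
\frac{(\gamma h)'}{(h-t)'}=\frac{1+2\alpha+3\alpha\gamma}\alpha,\qquad
\frac{(sg)'}{(g-tg')'}=\frac{(1+3\alpha)g/t-\alpha h/t}{2\alpha(1+\alpha)}.
\]
The first ratio increases and the second decreases. By the monotone form of l'Hôpital's rule, $\gamma h/(h-t)$ increases and $1/\varrho$ decreases.
\end{proof}

From here on, $s$, $g$, $f$ and $\Psi$ are evaluated at $u(r)$, and $s'<0$ denotes the derivative with respect to $r$. Set
\[
m(r)=\int_0^rgv\,\rho^{d-1}\xd\rho,\qquad n(r)=\int_0^rsgv\,\rho^{d-1}\xd\rho,\qquad G=n-sm=\tfrac12Q-(s-\omega)m,
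\]
where the last equality follows from \eqref{d2}.

\begin{lem}\label{QG}
The functions $G$ and $Q$ are positive on $(0,\infty)$.
\end{lem}

\begin{proof}
We have $N'=-r^{d-1}\Psi sgv$, $N(0)=0$ and $N(\tau)<0$. Since $\Psi$ increases with $r$, its value $\Psi_\tau$ at $r=\tau$ is positive. Also $(\Psi-\Psi_\tau)v\le0$, so $-N\le\Psi_\tau n$. By Proposition \ref{osc}, $N<0$ for large $r$. Hence $n>0$ for large $r$.

The function $m$ increases on $(0,\tau)$ and decreases afterwards, and $G'=-s'm$. If $m$ is never negative, then $G>0$. Otherwise $G$ first increases and then decreases, and $G=n-sm>0$ for large $r$. So $G>0$ in both cases.

On $(0,\tau)$, the derivative $Q'=2r^{d-1}fv$ is initially positive and changes sign at most once. As $Q(0)=0<Q(\tau)$, we have $Q>0$ on $(0,\tau]$. Suppose that $Q$ has a first zero $\sigma>\tau$. Then $Q'(\sigma)\le0$, so $u(\sigma)\ge t_0$. Let $K_\tau=K(u(\tau))$. By \eqref{d2} and (H2),
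\[
\big(\tfrac12(K_\tau-1)Q+N\big)'=r^{d-1}\big(K_\tau-K(u)\big)fv\ge0\quad\text{on }(0,\sigma).
\]
Thus $N(\sigma)\ge0$. On the other hand $P\ge0$ everywhere: where $u\ge t_1$ this is Lemma \ref{poh}, and afterwards $P$ decreases to $0$ by \eqref{P} and Proposition \ref{model}. Also $tf(t)-2F(t)$ has the positive derivative $tf'(t)-f(t)$ on $(0,u(\tau))$, by Lemma \ref{Psi} and $\Psi_\tau>0$. So \eqref{Q0} gives $N(\sigma)<0$, a contradiction.
\end{proof}

\subsection{The derivative with respect to the frequency}

\begin{prop}\label{jdec}
The function $j=(u'w'+fw)/u'^2$ is strictly decreasing on $(0,\infty)$.
\end{prop}

\begin{proof}
We first show that $z=-w/(ru')$ is decreasing. Define $\tilde\eta$ and $\tilde Q$ like $\eta$ and $Q$, with $w$ in place of $v$. Then
\[
z'=-\frac{\tilde Q}{r^{d+1}u'^2},\qquad\tilde Q'=r^{d-1}(2fw+ru'g),\qquad wQ-v\tilde Q=r^du'(wv'-vw')=-ru'm.
\]
By Lemma \ref{QG},
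\[
\tilde Q'Q-Q'\tilde Q=r^du'g\,\big(Q-2(s-\omega)m\big)=2r^du'gG<0,
\]
so $\tilde Q/Q$ is strictly decreasing. It tends to $0$ at infinity, because $\tilde Q\to0$ and $Q$ is eventually increasing. Hence $\tilde Q>0$ and $z'<0$.

Next let $\zeta=(rz)'=-\tilde\eta/u'^2$ and $J=r^{2d-2}u'^2$. By \eqref{ODE}, $j=(d-1)z-\zeta$ and $J'=2Jf/|u'|$. The identity $(r^{d-1}\tilde\eta)'=r^{d-1}u'g+(d-1)r^{d-2}u'^2z$ can be written as
\[
(J\zeta)'=J\Big((d-1)z'+\frac g{|u'|}\Big).
\]
Put $q=2(s-\omega)\zeta-1$. Since $f=g(s-\omega)$, we find $j'=gq/|u'|$. Except at the one point where $s=\omega$, we also find
\[
\Big(\frac{Jq}{s-\omega}\Big)'=J\Big(2(d-1)z'+\frac{s'}{(s-\omega)^2}\Big)<0.
\]
The function $Jq/(s-\omega)=-2r^{2d-2}\tilde\eta-J/(s-\omega)$ tends to $0$ both as $r\to0$ and as $r\to\infty$. It is therefore negative where $s>\omega$ and positive where $s<\omega$. As $q=-1$ where $s=\omega$, we have $q<0$ everywhere.
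\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Integrals are now over $\R^d$.

\smallskip\noindent\emph{Step 1: $\theta'>0$.}
Let $T(\omega)=\int|\nabla u|^2$, and let $\langle\cdot\rangle$ be the mean with respect to the probability measure $T^{-1}|\nabla u|^2\xd x$. The Pohozaev identity and the equation tested against $h(u)$ read
\[
\frac{d-2}dT=\omega^*\int\varphi_\omega^{2\alpha+2}-\omega M,\qquad
T\big(1+\alpha\langle\gamma(u)\rangle\big)=\int\varphi_\omega^{2\alpha+2}-\omega M.
\]
The first one gives $S=T/d$. The equation gives $S'=M/2$. Eliminating the integral, we obtain
\begin{equation}\label{theta}
\theta=\frac{d\,\omega M}{2T}=1+\frac1\alpha-\frac d2+\frac d2\langle\gamma(u)\rangle.
\end{equation}
We differentiate $\int h'(u)|\nabla u|^2=-\int h(u)\Delta u$ with respect to $\omega$ and integrate by parts:
\[
\frac{\mathrm d}{\mathrm d\omega}\int h'(u)|\nabla u|^2=\int h'(u)\,(fw+\nabla u\cdot\nabla w)=T\langle h'(u)j\rangle.
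\]
In the same way $T'=T\langle j\rangle$. Since $h'=1+\alpha\gamma$, it follows that
\[
\theta'=\frac d2\big(\langle\gamma(u)j\rangle-\langle\gamma(u)\rangle\langle j\rangle\big).
\]
This covariance is positive, because $\gamma(u)$ and $j$ are strictly decreasing functions of $|x|$, the latter by Proposition \ref{jdec}.

\smallskip\noindent\emph{Step 2: the set $\Omega$.}
From $S'=M/2$ we get
\[
\mathcal E(\varphi_\omega)=(1-\theta)S,\qquad\frac{\omega M'}M=\theta-1+\frac{\omega\theta'}\theta.
\]
Let $\Omega=\{\theta\ge1\}=\{\mathcal E(\varphi_\omega)\le0\}$. Then $M'>0$ on $\Omega$.

As $\omega\to\omega^*$, the radius $R_\omega$ at which $u=t^*/2$ tends to infinity, as in the proof of Lemma \ref{neg}. Since $E>0$, for $\omega$ near $\omega^*$ we have
\[
T\ge|\mathbb S^{d-1}|\,R_\omega^{d-1}\int_{t^*/4}^{t^*/2}\sqrt{-2F_\omega(t)}\xd t\longrightarrow\infty.
\]
Thus $S\to\infty$. The increasing function $\theta=\omega S'/S$ must then tend to infinity, and so does $M=2\theta S/\omega$. Hence $\Omega$ has the form stated in the theorem, with $\omega_0<\omega^*$.

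If $\alpha\le2/d$, then $\omega_0=0$ by \eqref{theta}. Let $\alpha>2/d$, and suppose that $\omega_0=0$. As $\omega\to0$, the mass $M$ stays bounded and $T\le d\omega M/2\to0$. Choose $\beta\in(2/d,\alpha]$ with $(d-2)\beta<2$. From $\mathcal E(\varphi_\omega)\le0$, $\varphi_\omega<1$ and the Gagliardo--Nirenberg inequality,
\[
T\le\int\varphi_\omega^{2\beta+2}\le C\,T^{d\beta/2}M^{\beta+1-d\beta/2}.
\]
As $d\beta/2>1$, this contradicts $T\to0$. So $\omega_0>0$ and $\theta(\omega_0)=1$.

\smallskip\noindent\emph{Step 3: every ground state is one of the $\varphi_\omega$, $\omega\in\Omega$.}
Extend $\Lambda$ by $\pm1$ and $f_\omega$ by $0$ outside $[-t^*,t^*]$. Each $\varphi\in X$ equals $\Lambda(U)$ for some $U\in H^1$ with $|U|\le t^*$, and
\[
\mathcal E(\varphi)=\frac12\int|\nabla U|^2-\frac{\omega^*}2\int|\Lambda(U)|^{2\alpha+2}.
\]
Truncating a function $U\in H^1$ at $\pm t^*$ does not increase the right side. So if $\varphi$ is a ground state of mass $\mu$, then $|U|$ minimizes the right side over $H^1$ under the constraint $\int\Lambda(U)^2=\mu$. The derivative $2g(|U|)$ of the constraint is not zero, since a non-zero $H^1$ function cannot take only the values $0$ and $t^*$. Thus $-\Delta|U|=f_\omega(|U|)$ for some $\omega\in\R$. By elliptic regularity and the strong maximum principle, $|U|$ tends to $0$ at infinity and $0<|U|<t^*$.

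Spreading out a test function shows that $I(\mu)\le0$. The Pohozaev identity gives $I(\mu)+\omega\mu/2=\frac1d\int|\nabla U|^2$, so $\omega>0$. By \cite[Theorem 1.1]{BLR}, $\omega<\omega^*$ and $\varphi$ is a translate of $\pm\varphi_\omega$. As $\mathcal E(\varphi_\omega)\le0$, we have $\omega\in\Omega$. Since $M$ is injective on $\Omega$, the mass $\mu$ determines $\omega$.

\smallskip\noindent\emph{Step 4: every $\varphi_\omega$, $\omega\in\Omega$, is a ground state.}
We compare the energy with the action, in the spirit of \cite{HT,DST}. For $d\ge3$, the quotient $\int|\nabla U|^2/(\int F_\omega(U))^{(d-2)/d}$ is minimized over $\{U\in H^1:\int F_\omega(U)>0\}$ by a positive radial solution of $-\Delta U=f_\omega(U)$, see \cite{BL}. For $d=2$, the integral $\int|\nabla U|^2$ is minimized over $\{U\ne0:\int F_\omega(U)=0\}$ by such a solution, see \cite{BGK}. This solution satisfies $U(0)<t^*$, as it is not constant. By uniqueness it is $u_{0,\omega}$. Consequently,
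\begin{equation}\label{dual}
\int|\nabla U|^2\le T(\omega)\quad\Longrightarrow\quad\int F_\omega(U)\le\frac{d-2}{2d}\int|\nabla U|^2.
\end{equation}
For $d=2$ we use here that $\int F_\omega(U)>0$ implies $\int F_\omega(\varepsilon U)=0$ for some $\varepsilon\in(0,1)$.

Fix $\omega_1\in\Omega$, and put $\mu=M(\omega_1)$ and $\Sigma(\omega)=S(\omega)-\omega\mu/2$. Since $\Sigma'=(M-\mu)/2$, on $\Omega$ we have
\begin{equation}\label{Sig}
\Sigma\ge\Sigma(\omega_1)=\mathcal E(\varphi_{\omega_1}).
\end{equation}
If $\omega_0>0$, then $\Sigma(\omega_0)=\omega_0(M(\omega_0)-\mu)/2\le0$, and $\Sigma/\omega$ decreases on $(0,\omega_0)$ because $\theta<1$ there. So $\Sigma\ge\Sigma(\omega_0)$ on that interval, and \eqref{Sig} holds on all of $(0,\omega^*)$.

Let $\varphi=\Lambda(U)\in X$ have mass $\mu$. For every $\omega$,
\[
\mathcal E(\varphi)+\frac{\omega\mu}2=\frac12\int|\nabla U|^2-\int F_\omega(U).
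\]
The function $T$ is continuous and increases to infinity, so there are two cases. If $\int|\nabla U|^2=T(\omega)$ for some $\omega$, then \eqref{dual} and \eqref{Sig} give $\mathcal E(\varphi)\ge\Sigma(\omega)\ge\mathcal E(\varphi_{\omega_1})$. Otherwise \eqref{dual} applies to every $\omega$, and letting $\omega\to0$ gives $\mathcal E(\varphi)>0\ge\mathcal E(\varphi_{\omega_1})$. Thus $\varphi_{\omega_1}$ is a ground state.\qed

\section*{Tool and computational resource disclosure}
This paper was written by a large language model. No proof relies on numerical computation.

\end{document}
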